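\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\v{\mathsf v}
\def\H{\mathsf H}
\def\Sc{\mathsf S}
\def\B{\mathscr B}
\def\X{\mathcal X}
\def\h{\mathfrak h}
\def\Dv{\Delta_{\v}}
\def\wL{\widehat\Lambda}
\def\e{\epsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Short-range potentials and arbitrary singular perturbations]{Scattering theory with short-range potentials and arbitrary singular perturbations}
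\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering couple $(A,\Delta)$, where $A$ is any self-adjoint operator in $L^2(\RE^n)$, $n\ge2$, acting as $\Delta+\v$ outside a compact set, and $\v$ has a nonincreasing integrable majorant at infinity. No semi-boundedness, compactness of resolvent differences or regularity of the set is assumed. We prove a representation formula for the scattering matrix, and necessary and sufficient conditions for the limiting absorption principle and for completeness. We also show that, at scattering energies, the ranges of the two wave operators together span the orthogonal complement of the states confined to the obstacle. Hence every self-adjoint boundary condition on a connected exterior domain gives purely absolutely continuous spectrum at those energies. A conjecture of Mantile and Posilicano follows as a special case. The decay assumption is optimal, and completeness does fail for some boundary conditions.
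\end{abstract}
\maketitle

\section{Introduction}
For a Schr\"odinger operator $\Delta+\v$, the stationary theory of Agmon and H\"ormander (\cite{Ag}, \cite{AH}, \cite{Ho}) covers all potentials whose radial majorant is integrable at infinity. When the Laplacian is instead perturbed by boundary or interface conditions on a compact hypersurface, the scattering matrix can be read off from a Kre\u\i n-type resolvent formula. This was done in \cite{BMN} under trace-class conditions and in \cite{MPS}, \cite{MP1} under compactness conditions.

In \cite{MP2}, Mantile and Posilicano treat both perturbations at once. They obtain a Limiting Absorption Principle (LAP), asymptotic completeness and a block formula for the scattering matrix. Their abstract results need a semi-bounded operator and a singular part which changes the resolvent by a compact operator. Their applications concern Dirichlet, Neumann, $\delta$ and $\delta'$ conditions on a Lipschitz surface in $\RE^3$, with $\v=O(|x|^{-\kappa(1+\varepsilon)})$ and $\kappa=2$. They conjecture that $\kappa=1$ is enough. Their later papers \cite{MP3}, \cite{MP4} deal with perturbations of compact support.

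Our purpose is to prove this conjecture and to find out what remains true when the other restrictions are dropped as well. We allow any dimension $n\ge2$, any potential satisfying
\be\label{V}
\begin{gathered}
\v=\v_c+\v_\infty\ \text{ real},\qquad \v_c\in L^p(\RE^n)\text{ with compact support},\quad p\ge2,\ p>n/2,\\
|\v_\infty(x)|\le w(|x|),\qquad w:[0,\infty)\to(0,\infty)\ \text{ nonincreasing and integrable},
\end{gathered}
\ee
any compact set $K$, and \emph{any} self-adjoint $A$ which acts as $\Delta+\v$ on $C^\infty_c(\RE^n\backslash K)$. We keep the sign convention of \cite{MP2}, so the scattering energies are the negative ones. The paper is organized as follows.

Section 2 collects the facts about $\Delta+\v$ that we use. The conjecture in its original form already follows there from Agmon's bootstrap argument (Remark \ref{H3}). In Section 3 we write a Kre\u\i n-type formula for $A$ and introduce the operator $A^\circ$ obtained from $A$ by a Dirichlet condition on a sphere around $K$.

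In Section 4 we show that the wave operators $W_\pm$ of $(A,\Delta)$ always exist, and that they are complete if and only if $A^\circ$ has no absolutely continuous spectrum (Theorem \ref{W}). We then prove a substitute for asymptotic completeness which needs no hypothesis on $A$ (Theorem \ref{span}):
$$
\ran E_A((-\infty,0))=\overline{\ran W_++\ran W_-}\ \oplus\ \{\text{states confined to the obstacle}\}.
$$
In particular, the negative singular spectrum is carried by confined states.

In Section 5 we prove that LAP holds near $\lambda<0$ if and only if $\lambda\notin\sigma_p(A)\cup\sigma_{ess}(A^\circ)$ (Theorem \ref{LAP}). We also prove that the formula of \cite{MP2} for the scattering matrix holds at each such $\lambda$, and at almost every $\lambda<0$ for every $A$ (Theorem \ref{S}).

Section 6 contains the applications and two negative results. The integrability of $w$ cannot be weakened (Theorem \ref{decay}). Moreover, whenever the deficiency indices are infinite, there is an $A$ for which completeness fails and LAP fails at every negative energy (Theorem \ref{counter}). The scattering matrix can then be non-unitary almost everywhere.

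Several ingredients are classical. Decoupling by a sphere goes back to Birman \cite{Bi} and to Deift and Simon \cite{DS}; see \cite{GM} for non-local conditions with compact resolvent difference. The operator $A^\circ$ is analogous to the reference operator in \cite{SZ}. Loss of completeness by absorption at a singularity of the potential was discovered by Pearson \cite{Pe1} and analyzed in \cite{Pe2}, \cite{CG}. Theorem \ref{W} adapts those ideas to self-adjoint extensions, and the proof of Theorem \ref{LAP} uses the contradiction argument of Eidus \cite{Ei}. The closest precedents of Theorem \ref{span} known to us are the one-dimensional results of Weidmann \cite{We} and the work of Jak\v si\'c and Last \cite{JL} on the singular spectrum of coupled cyclic subspaces. To our knowledge, Theorems \ref{span}, \ref{LAP} and \ref{S} are new in the absence of local compactness.

\subsection{Notation and definitions.}
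{\ }\par
\vskip4pt\noindent$\bullet$ $\RE_-:=(-\infty,0)$, and $B_r$ is the open ball of radius $r$ centered at $0$. We write $L^2$, $H^s$ for $L^2(\RE^n)$, $H^s(\RE^n)$. Pairings are conjugate-linear in the first argument.
\vskip4pt\noindent$\bullet$ $\B$ stands for bounded operators and $\mathfrak S_q$ for the Schatten classes. $E_A$ is the spectral measure of $A$ and $\H_{ac}(A)$ its absolutely continuous subspace.
\vskip4pt\noindent$\bullet$ $\Dv:=\Delta+\v$, $R_z:=(-\Delta+z)^{-1}$, $R^\v_z:=(-\Dv+z)^{-1}$, $R^A_z:=(-A+z)^{-1}$. A superscript $\pm$ indicates the boundary value at $\lambda\pm i0$.
\vskip4pt\noindent$\bullet$ $\varphi(x):=w(|x|)^{-1/2}$, $L^2_{\varphi^{\pm1}}:=\{u:\varphi^{\pm1}u\in L^2\}$, and $H^2_{\varphi^{-1}}$ is the space of $u$ with $\partial^\alpha u\in L^2_{\varphi^{-1}}$ for $|\alpha|\le2$.
\vskip4pt\noindent$\bullet$ $\Omega_{\rm ex}$ is the unbounded component of $K^c:=\RE^n\backslash K$, and $\widehat K:=\RE^n\backslash\Omega_{\rm ex}$. $H^{-2}_K$ consists of the elements of $H^{-2}$ supported in $K$.
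\vskip4pt\noindent$\bullet$ $\Ext(\v,K)$ is the set of self-adjoint operators in $L^2$ which extend $\Dv|C^\infty_c(K^c)$.
\vskip4pt\noindent$\bullet$ $W_\pm(A_1,A_2;J):=\text{s-}\lim_{t\to\pm\infty}e^{itA_1}Je^{-itA_2}P_{ac}(A_2)$, with $J$ omitted if $J=1$. We set $W_\pm:=W_\pm(A,\Delta)$. The couple $(A,\Delta)$ is \emph{complete} if $\ran W_+=\ran W_-=\H_{ac}(A)$, and \emph{asymptotically complete} if also $\sigma_{sc}(A)=\varnothing$.
\vskip4pt\noindent$\bullet$ $L_\lambda f(\xi):=2^{-1/2}|\lambda|^{(n-2)/4}\widehat f(|\lambda|^{1/2}\xi)$ for $\xi\in\mathbb S^{n-1}$. The map $(Ff)_\lambda:=L_\lambda f$ is unitary onto $L^2(\RE_-;L^2(\mathbb S^{n-1}))$ and diagonalizes $\Delta$. The scattering matrix $\Sc_\lambda$ is the fiber of $FW_+^*W_-F^*$.

\section{Short-range potentials}
We assume \eqref{V} everywhere except in Theorem \ref{decay}. Then $\v$ is $\Delta$-compact, $\dom\Dv=H^2$ and $\sigma_{ess}(\Dv)=(-\infty,0]$. By duality and interpolation, $R^\v_z\in\B(H^{s-2},H^s)$ for $0\le s\le2$. We also have unique continuation (\cite{JK}, \cite{ABG}): an $H^2_{loc}$ solution of $\Dv u=\lambda u$ in a connected open set which vanishes on a ball is zero.

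Let $D_0:=B_1$ and $D_j:=B_{2^j}\backslash B_{2^{j-1}}$. The Agmon--H\"ormander spaces have norms
$$
\|f\|_\X:=\sum_j2^{j/2}\|f\|_{L^2(D_j)},\qquad \|u\|_{\X^*}:=\sup_j2^{-j/2}\|u\|_{L^2(D_j)}.
$$
Since $\sum_j2^j\sup_{D_j}w(|x|)<\infty$, the maps
\be\label{tails}
L^2_\varphi\hookrightarrow\X,\qquad \X^*\hookrightarrow L^2_{\varphi^{-1}},\qquad \v_\infty:\X^*\to\X
\ee
are bounded, and their restrictions to $\{|x|>\rho\}$ tend to zero in norm as $\rho\to\infty$. Moreover $|x|\v_\infty$ is bounded.

We quote three estimates from \cite[Sections 14.3 and 14.7]{Ho}. The constants are locally uniform in the spectral parameter.
\begin{itemize}
\item[(F1)] For $z\in\CO_\pm\cup\RE_-$ and $|\alpha|\le2$, $\partial^\alpha R_z\in\B(\X,\X^*)$ and is weakly$^*$ continuous in $z$. Also $L_\lambda\in\B(\X,L^2(\mathbb S^{n-1}))$.
\item[(F2)] Let $m>0$ be nondecreasing and $C^1$, with $(1+t)m'\le Nm$. If $g\in\X$, $\lambda<0$ and $u=R^+_\lambda g=R^-_\lambda g$, then $\|m(|x|)u\|_{\X^*}\le c_N\|m(|x|)g\|_\X$.
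\item[(F3)] $2|\lambda|t\,\||x|^{t/2}u\|^2\le\||x|^{1+t/2}(\Delta-\lambda)u\|^2$ for $\lambda<0<t$ and $u\in C^\infty_c(\RE^n\backslash\{0\})$.
\end{itemize}
The next lemma combines the standard arguments of Agmon and H\"ormander.

\begin{lemma}\label{boot}
Let $\lambda<0$, $f\in\X$, and let $u\in\X^*\cap H^2_{loc}$ satisfy $u=R^\pm_\lambda(f+\v u)$ for both signs. For each $N\ge0$ there are $c$ and $\rho$, locally independent of $\lambda$, such that
\be\label{wt}
\|(1+|x|)^Nu\|_{\X^*}\le c\,\big(\|(1+|x|)^Nf\|_\X+\|u\|_{H^2(B_\rho)}\big).
\ee
If $f$ has compact support, so does $u$.
\end{lemma}
\begin{proof}
Use (F2) with the bounded weight $m(t)=(1+t)^N(1+\delta t)^{-N}$, $0<\delta<1$. By \eqref{tails}, if $\rho$ is large then
$$c_N\|m\v u\|_\X\le c\|u\|_{H^2(B_\rho)}+\tfrac12\|mu\|_{\X^*}$$
uniformly in $\delta$. Absorbing the last term and letting $\delta\to0$ gives \eqref{wt}.

Suppose $f$ and $\v_c$ are supported in $B_\rho$. By \eqref{wt} and the equation, $u$ and its derivatives up to order two lie in every polynomially weighted $L^2$ space. So (F3) applies to $\theta u$, where $\theta$ is smooth, vanishes on $B_\rho$ and equals $1$ off $B_{\rho+1}$. As $(\Delta-\lambda)\theta u=-\v_\infty\theta u+[\Delta,\theta]u$, we get
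$$(2|\lambda|t-c)\||x|^{t/2}\theta u\|^2\le c'(\rho+1)^t .$$
Letting $t\to\infty$ shows that $u=0$ off $B_{\rho+1}$.
\end{proof}

For $z=\lambda\pm i\e$ with $\lambda<0$, put
\be\label{Psi}
\Lambda^\v_z:=\v+\v R^\v_z\v,\qquad \Psi_z:=(1+R^\v_z\v)L_\lambda^*,\qquad\text{so that}\quad(-\Dv+z)\Psi_z=\pm i\e L_\lambda^*.
\ee

\begin{theorem}[Agmon, H\"ormander]\label{AH}
$(a)$ The map $z\mapsto R^\v_z\in\B(L^2_\varphi,H^2_{\varphi^{-1}})$ extends norm-continuously to $\CO_\pm\cup\RE_-$.

$(b)$ The operators $W^\v_\pm:=W_\pm(\Dv,\Delta)$ exist and have range $\H_{ac}(\Dv)$. For bounded $g$ with compact support in $\RE_-$,
$$
W^\v_\mp F^*g=\int\Psi^\pm_\lambda g_\lambda\,d\lambda .
$$
The scattering matrix of $(\Dv,\Delta)$ is $\Sc^\v_\lambda=1-2\pi iL_\lambda\Lambda^{\v,+}_\lambda L_\lambda^*$.
\end{theorem}
\begin{proof}
An eigenfunction with eigenvalue $\lambda<0$ satisfies $u=R_{\lambda\pm i\e}(\v u\pm i\e u)$, hence $u=R^\pm_\lambda\v u$. Lemma \ref{boot} and unique continuation give $u=0$. Since $\v$ is short range in the sense of \cite[Section 14.4]{Ho} and there are no negative eigenvalues, \cite[Sections 14.5 and 14.6]{Ho} give $(b)$ and the injectivity of $1-\v R^\pm_\lambda$ on $\X$.

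For $(a)$, recall that $R_z$, cut off to a ball on both sides, is norm-continuous from $L^2$ to $H^2$ up to $\RE_-$. By (F1) and \eqref{tails}, $R_z$ is then norm-continuous in $\B(L^2_\varphi,H^2_{\varphi^{-1}})$, and $\v R_z$ is compact and norm-continuous in $\B(L^2_\varphi)$. Now use $R^\v_z=R_z(1-\v R_z)^{-1}$ and the Fredholm alternative.
\end{proof}

The same cut-off argument shows that $L_\lambda^*$ is norm-continuous with values in $\B(L^2(\mathbb S^{n-1}),H^2_{\varphi^{-1}})$. Since $u=R^{\v,\pm}_\lambda f$ solves $u=R^\pm_\lambda(f+\v u)$, Lemma \ref{boot} gives the following.

\begin{corollary}\label{Rel}
If $\lambda<0$, $f\in L^2$ has compact support and $R^{\v,+}_\lambda f=R^{\v,-}_\lambda f$, then this function has compact support.
\end{corollary}

\begin{remark}\label{H3}
Let $w(r)=c(1+r)^{-2s}$ with $2s>1$, and suppose $u=R^{\v,+}_\lambda f=R^{\v,-}_\lambda f$. Then \eqref{wt} with $N=s$ and Theorem \ref{AH}$(a)$ give $\|u\|\le c\|(1+|x|)^{2s}f\|$, locally uniformly in $\lambda<0$. For $\lambda\in\varrho(\Dv)$ the bound is trivial. This is hypothesis (H3) of \cite{MP2}, the only one for which $\kappa=2$ was used there. So the conjecture holds. The rest of the paper does not rely on this remark.
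\end{remark}

\section{Singular perturbations and their resolvents}
\subsection{Local properties}
By a cut-off we mean a real smooth function which is constant outside a bounded set.

\begin{lemma}\label{reg}
Let $\theta,\theta'$ be cut-offs supported in an open set $O$, with $\theta'=1$ near $\supp\theta$. There are $X_1,X_2\in\B(L^2,H^2)$ such that $\theta u=X_1\theta'u+X_2\theta'f$ whenever $u,f\in L^2(O)$ and $\Dv u=f$ in $O$.
\end{lemma}
\begin{proof}
Choose a cut-off $\theta''$ equal to $1$ near $\supp\theta$, with $\theta'=1$ on its support. Then
$$
\theta''u=R^\v_i\big(\theta''(iu-f)-[\Delta,\theta'']u\big)\in H^1,\qquad
\theta u=R^\v_i\big(\theta(iu-f)-[\Delta,\theta]\theta''u\big)\in H^2.\qedhere
$$
\end{proof}

From now on $A\in\Ext(\v,K)$, and $B_r$ is a fixed ball containing $K$. We fix $\eta\in C^\infty_c(B_r)$, $0\le\eta\le1$, equal to $1$ near a smaller closed ball containing $K$, and set
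$$
\chi:=1-\eta,\qquad C:=[\Delta,\chi].
$$
We also fix a real $\zeta\in C^\infty_c(B_r\backslash\widehat K)$ equal to $1$ near $\supp\nabla\chi$, so that $C=\zeta C=C\zeta$.

Any $u\in H^2$ vanishing near $K$ lies in $\dom A$, with $Au=\Dv u$. Any $u\in\dom A$ satisfies $\Dv u=Au$ in $K^c$. By Lemma \ref{reg}, therefore,
\be\label{glue}
\chi u\in H^2\cap\dom A,\qquad A\chi u=\Dv\chi u=\begin{cases}\chi Au+Cu,&u\in\dom A,\\ \chi\Dv u+Cu,&u\in H^2.\end{cases}
\ee

\begin{lemma}\label{trace}
If $I$ is a bounded Borel set and $\theta\in C^\infty_c(K^c)$, then $\theta E_A(I)\in\mathfrak S_1(L^2,H^2)$.
\end{lemma}
\begin{proof}
Write $E=E_A(I)$ and take $\theta'\in C_c^\infty(K^c)$ as in Lemma \ref{reg}. Then $\theta E=X_1\theta'E+X_2(\theta'E)(AE)$. Thus $\theta E:L^2\to H^2$ is bounded, and it lies in any Schatten class that contains $\theta'E:L^2\to L^2$. Multiplication by $\theta'$ belongs to $\mathfrak S_n(H^2,L^2)$. Induction on $k=1,\dots,n$ now gives $\theta E\in\mathfrak S_{n/k}(L^2)$ for every $\theta$, and the claim follows.
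\end{proof}

\subsection{The resolvent formula}
For non-real $z$ let
$$
T_z:=(-\Dv+z)(R^A_z-R^\v_z)(-\Dv+z)\in\B(H^2,H^{-2}).
$$
Then $T_z^*=T_{\bar z}$, and $T_z$ vanishes on the closure $N$ of $C^\infty_c(K^c)$ in $H^2$. In particular $T_z=\eta T_z\eta$, that is,
\be\label{Tloc}
\langle u',T_zu\rangle=\big\langle(-\Dv+\bar z)\eta u',\,R^A_z(-\Dv+z)\eta u-\eta u\big\rangle .
\ee

\begin{definition}
A \emph{boundary representation} of $A$ consists of a Hilbert space $\h$, a map $\tau\in\B(H^2,\h)$ with dense range which vanishes on $N$, and operators $\wL_z\in\B(\h,\h^*)$, $z\notin\RE$, with $T_z=\tau^*\wL_z\tau$. Equivalently,
\be\label{Krein}
R^A_z=R^\v_z+(\tau R^\v_{\bar z})^*\wL_z\,\tau R^\v_z .
\ee
We extend $\tau$ to $H^2_{loc}$ by $\tau u:=\tau\eta u$.
\end{definition}

Every $A$ has one: take for $\tau$ the quotient map onto $\h=H^2/N$, so that $\h^*=H^{-2}_K$. Formula \eqref{Krein} is of the type introduced in \cite{Po} and used in \cite{MP2}. In what follows the boundary representation is arbitrary but fixed.

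\begin{lemma}\label{Q}
The map $z\mapsto Q_z:=\eta(R^\v_z-R^\v_i)\eta\in\B(H^{-2},H^2)$ extends norm-continuously to $\CO_\pm\cup\RE_-$. For non-real $z,z'$,
\begin{align}
\wL_{z'}-\wL_z&=\wL_{z'}\tau(Q_{z'}-Q_z)\tau^*\wL_z,\label{L1}\\
\wL_z&=\wL_i+\wL_i\tau(Q_z+Q_zT_zQ_z)\tau^*\wL_i.\label{L2}
\end{align}
\end{lemma}
\begin{proof}
Let $\eta'\in C^\infty_c$ be real and equal to $1$ near $\supp\eta$. By Theorem \ref{AH}$(a)$ and duality, $\eta'R^\v_z\eta$ is continuous up to $\RE_-$ in $\B(H^{-2},L^2)$. Since $(-\Dv+i)(R^\v_z-R^\v_i)=(i-z)R^\v_z$, Lemma \ref{reg} with $O=\RE^n$ gives the first claim.

The resolvent identities for $A$ and $\Dv$ yield
$$
R^A_{z'}-R^A_z=(1+R^\v_{z'}T_{z'})(R^\v_{z'}-R^\v_z)(1+T_zR^\v_z).
$$
Expanding both sides gives $T_{z'}-T_z=T_{z'}(R^\v_{z'}-R^\v_z)T_z$. This implies \eqref{L1}, because $\tau$ has dense range. In particular
$$\wL_z-\wL_i=\wL_z\tau Q_z\tau^*\wL_i=\wL_i\tau Q_z\tau^*\wL_z ,$$
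and substituting the first expression into the second gives \eqref{L2}.
\end{proof}

\subsection{The operator in a ball}
Define $A^\circ$ in $L^2(B_r)$ by $A^\circ(u_1+u_2):=Au_1+\Dv u_2$. Here $u_1\in\dom A$ has compact support in $B_r$, and $u_2\in H^2(B_r)\cap H^1_0(B_r)$ vanishes near $K$.

\begin{lemma}\label{box}
$A^\circ$ is self-adjoint, and $A\eta u=\eta A^\circ u-Cu$ for $u\in\dom A^\circ$. The operators $\chi(-A^\circ+i)^{-1}$ and $C(-A^\circ+i)^{-1}$ are compact.
\end{lemma}
\begin{proof}
$A^\circ$ is well defined because $A=\Dv$ on $H^2$ functions vanishing near $K$. It is symmetric because, in the cross terms, $u_2$ may be replaced by $\theta u_2\in\dom A$, where $\theta\in C^\infty_c(B_r)$ equals $1$ near $K\cup\supp u_1$.

Let $u\in\dom(A^\circ)^*$ and $f=(A^\circ)^*u$. Then $\Dv u=f$ in $B_r\backslash K$, so $\zeta u\in H^2$ by Lemma \ref{reg}. For $y\in\dom A$ we have $\eta y\in\dom A^\circ$, and \eqref{glue} gives
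$$\langle\eta u,Ay\rangle=\langle u,A^\circ\eta y+Cy\rangle=\langle\eta f-Cu,y\rangle .$$
Hence $\eta u\in\dom A$ and $A\eta u=\eta f-Cu$. Testing in the same way with $\chi y$, for $y\in H^2(B_r)\cap H^1_0(B_r)$, shows that $\chi u$ lies in this space, which is the domain of the Dirichlet realization of $\Dv$. Thus $u\in\dom A^\circ$. Compactness follows from the closed graph theorem and Rellich's embedding theorem.
\end{proof}

We call $u_j\in\dom A$ a \emph{localized sequence at} $\lambda$ if $\|u_j\|=1$, the supports lie in a common ball, and $(A-\lambda)u_j\to0$.

\begin{lemma}\label{ess}
$\lambda\in\sigma_{ess}(A^\circ)$ if and only if there is a weakly null localized sequence at $\lambda$. Moreover $\sigma_{ess}(A)\cap(0,\infty)\subseteq\sigma_{ess}(A^\circ)$.
\end{lemma}
\begin{proof}
Let $u_j$ be a singular Weyl sequence at $\lambda$, for $A$ or for $A^\circ$. Then $\zeta u_j$ is bounded in $H^2$, so $Cu_j\to0$. If also $\chi u_j\to0$, then $\eta u_j/\|\eta u_j\|$ is a singular sequence for both operators, and it is localized.

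For $A^\circ$, and for a localized sequence, $\chi u_j\to0$ holds by compactness. For $A$ and $\lambda>0$ it holds because $(\Dv-\lambda)\chi u_j\to0$, $\chi u_j\rightharpoonup0$ and $\lambda\notin\sigma_{ess}(\Dv)$.
\end{proof}

\section{Wave operators and asymptotic completeness}
\subsection{A criterion for completeness}
Pearson's theorem \cite[Theorem XI.7]{RS} states that $W_\pm(A_1,A_2;J)$ exist if $J$ is bounded and $A_1J-JA_2$ is trace class. We use the following local version, of Belopol'skii--Birman type.

\begin{lemma}\label{P}
Let $A_1,A_2$ be self-adjoint, $J$ bounded, and $z\in\varrho(A_1)\cap\varrho(A_2)$. Suppose that $Y:=(z-A_1)^{-1}J-J(z-A_2)^{-1}$ is compact and that $\phi(A_1)Y\phi(A_2)\in\mathfrak S_1$ for all $\phi\in C_c(\RE)$. Then $W_\pm(A_1,A_2;J)$ and $W_\pm(A_2,A_1;J^*)$ exist and are adjoint to each other.
\end{lemma}
\begin{proof}
Let $\phi$ be real. Pearson's theorem applies to $J_\phi:=\phi(A_1)J\phi(A_2)$ and to its adjoint. By the resolvent identity, compactness of $Y$ does not depend on $z$. By Stone--Weierstrass, $\phi(A_1)J-J\phi(A_2)$ is then compact, and so is $J_\phi-J\phi^2(A_2)$. Hence $W_\pm(A_1,A_2;J)$ exist on $\phi^2(A_2)\H_{ac}(A_2)$, and these subspaces have dense union in $\H_{ac}(A_2)$. The other limits are treated symmetrically. They are mutually adjoint because, by intertwining, their ranges lie in the absolutely continuous subspaces.
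\end{proof}

\begin{theorem}\label{W}
For every $A\in\Ext(\v,K)$ the wave operators $W_\pm$ exist, and
\be\label{chi}
\|W_\pm^*u\|=\lim_{t\to\pm\infty}\|\chi e^{-itA}u\|,\qquad u\in\H_{ac}(A).
\ee
The operators $U_\pm:=W_\pm(A,A^\circ;\eta)$ exist and are isometric on $\H_{ac}(A^\circ)$, and
\be\label{dec}
\H_{ac}(A)=\ran W_\pm\oplus\ran U_\pm .
\ee
In particular, $(A,\Delta)$ is complete if and only if $\sigma_{ac}(A^\circ)=\varnothing$.
\end{theorem}
\begin{proof}
By \eqref{glue}, $R^A_i\chi-\chi R^\v_i=R^A_i\zeta\,CR^\v_i$. Here $CR^\v_i$ is compact, and $\phi(A)\zeta\in\mathfrak S_1$ by Lemma \ref{trace}. So Lemma \ref{P} applies to $(A,\Dv;\chi)$. Since $\eta R^\v_i$ is compact,
$$\widetilde W_\pm:=W_\pm(A,\Dv;\chi)=W_\pm(A,\Dv).$$
By the chain rule, $W_\pm=\widetilde W_\pm W^\v_\pm$ exist. Theorem \ref{AH}$(b)$ and $\widetilde W_\pm^*=W_\pm(\Dv,A;\chi)$ give \eqref{chi}.

By Lemmas \ref{trace} and \ref{box}, Lemma \ref{P} applies in the same way to $(A,A^\circ;\eta)$. For $y\in\H_{ac}(A^\circ)$ we have $\chi e^{-itA^\circ}y\to0$. Thus $U_\pm$ is isometric, and \eqref{chi} shows that $U_\pm y\perp\ran W_\pm$. Conversely, if $u\in\H_{ac}(A)$ is orthogonal to $\ran W_\pm$, then $\|U_\pm^*u\|=\lim\|\eta e^{-itA}u\|=\|u\|$ by \eqref{chi}. So $u\in\ran U_\pm$.
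\end{proof}

\subsection{Confined states and the singular spectrum}
Define
$$
\H_K(A):=\{u\in\ran E_A(\RE_-):\ e^{itA}u=0\text{ a.e. in }\Omega_{\rm ex}\text{ for all }t\in\RE\}.
$$
This closed subspace reduces $A$.

\begin{theorem}\label{span}
For every $A\in\Ext(\v,K)$,
$$
\ran E_A(\RE_-)=\overline{\ran W_++\ran W_-}\ \oplus\ \H_K(A).
$$
\end{theorem}
\begin{proof}
Let $\mathsf M$ be the orthogonal complement of $\ran W_++\ran W_-$ in $\ran E_A(\RE_-)$. It reduces $A$. It contains $\H_K(A)$, because $\langle u,\widetilde W_\pm f\rangle=\lim\langle\chi e^{-itA}u,e^{-it\Dv}P_{ac}(\Dv)f\rangle=0$ for $u\in\H_K(A)$.

For the converse we must show that each $u\in\mathsf M$ vanishes in $\Omega_{\rm ex}$. We may assume that the spectral measure $\mu$ of $u$ has compact support in $\RE_-$ and is either singular or absolutely continuous.

\emph{Step 1: generalized eigenfunctions.} By Lemma \ref{trace}, for each $\theta\in C^\infty_c(K^c)$ the map $g\mapsto\theta g(A)u$ is Hilbert--Schmidt from $L^2(\mu)$ to $H^2$. It therefore has a kernel in $L^2(\mu;H^2)$. Exhausting $K^c$, we obtain $u_\nu\in H^2_{loc}(K^c)$ such that
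\be\label{exp}
g(A)u=\int g(\nu)u_\nu\,d\mu(\nu)\quad\text{in }H^2_{loc}(K^c),\qquad g\in L^2(\mu).
\ee
Comparing $g(\nu)$ with $\nu g(\nu)$ shows that $\Dv u_\nu=\nu u_\nu$ in $K^c$ for $\mu$-a.e.\ $\nu$.

Let $P_\e(t):=\e/(\pi(t^2+\e^2))$ and
$$
p_\e(\lambda):=\int P_\e(\nu-\lambda)\,d\mu(\nu)=\frac\e\pi\|R^A_{\lambda\pm i\e}u\|^2,\qquad y_\e:=\frac{P_\e(A-\lambda)u}{p_\e(\lambda)} .
$$
For $\mu$-a.e.\ $\lambda$, $p_\e(\lambda)$ has a limit in $(0,\infty]$ as $\e\searrow0$. The limit is infinite if $\mu$ is singular.

The relative Fatou theorem \cite{Do} states that $p_\e(\lambda)^{-1}\int P_\e(\nu-\lambda)h(\nu)\,d\mu(\nu)\to h(\lambda)$ for $\mu$-a.e.\ $\lambda$, whenever $h\in L^1(\mu)$. Apply it to $h(\nu)=\|\theta u_\nu-q\|_{H^2}$, with $q$ in a countable dense subset of $H^2$ and $\theta$ in an exhausting sequence. This gives
\be\label{y}
y_\e\to u_\lambda\quad\text{in }H^2_{loc}(K^c),\qquad\text{for $\mu$-a.e. }\lambda .
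\ee

\emph{Step 2: no flux at infinity.} Set
$$\delta^\pm_\e(\lambda):=\e^{1/2}\|\chi R^A_{\lambda\pm i\e}u\|/p_\e(\lambda).$$
We claim that, along some sequence $\e\searrow0$, both $\delta^+_\e$ and $\delta^-_\e$ tend to zero $\mu$-a.e. If $\mu$ is singular, this follows from $\delta^\pm_\e\le(\pi/p_\e)^{1/2}$. If $\mu$ is absolutely continuous, then $\chi e^{-itA}u\to0$ as $t\to\pm\infty$, by \eqref{chi}. By Plancherel's theorem,
$$
\int_\RE\e\,\|\chi R^A_{\lambda\pm i\e}u\|^2d\lambda=2\pi\e\int_0^\infty e^{-2\e t}\|\chi e^{\mp itA}u\|^2dt\to0 .
$$
Along a subsequence, the integrands on the left tend to zero almost everywhere. The claim follows, since $p_\e$ has a positive limit.

\emph{Step 3: $u_\lambda$ is both incoming and outgoing.} Fix $\lambda<0$ for which \eqref{y} and the claim hold, and let $z=\lambda\pm i\e$. Since $(-A+z)P_\e(A-\lambda)=\frac\e\pi R^A_{\bar z}$, \eqref{glue} gives
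$$
\chi y_\e=\frac{\e}{\pi p_\e(\lambda)}\,R^\v_z\chi R^A_{\bar z}u-R^\v_zCy_\e .
$$
Pair this with a compactly supported $f\in L^2$. The first term on the right contributes at most $\pi^{-1}\e^{1/2}\|R^\v_{\bar z}f\|\,\delta^\mp_\e(\lambda)$. This tends to zero, because $\e\|R^\v_{\bar z}f\|^2=|\im\langle f,R^\v_{\bar z}f\rangle|$ is bounded by Theorem \ref{AH}$(a)$. In the limit we obtain
$$
\chi u_\lambda=-R^{\v,+}_\lambda Cu_\lambda=-R^{\v,-}_\lambda Cu_\lambda .
$$
By Corollary \ref{Rel}, $u_\lambda$ vanishes near infinity. By unique continuation it vanishes in $\Omega_{\rm ex}$. This holds for $\mu$-a.e.\ $\lambda$, so \eqref{exp} with $g=1$ completes the proof.
\end{proof}

\begin{corollary}\label{AC}
Let $A\in\Ext(\v,K)$.

$(a)$ The singular subspace of $A|\ran E_A(\RE_-)$ is contained in $\H_K(A)$. In particular, if $\widehat K$ has measure zero, the spectrum of $A$ in $\RE_-$ is purely absolutely continuous.

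$(b)$ If $A^\circ$ has pure point spectrum, then $(A,\Delta)$ is complete and $A$ has no singular continuous spectrum in $\RE_-$.

$(c)$ If $\sigma_{ess}(A^\circ)$ is countable, then $(A,\Delta)$ is asymptotically complete.
\end{corollary}
\begin{proof}
Part $(a)$ holds because $\ran W_\pm\subseteq\H_{ac}(A)$. For $u\in\H_K(A)$, the function $R^A_zu$ is supported in $\widehat K$, so it equals $(-A^\circ+z)^{-1}u$. Thus $A|\H_K(A)$ is also a part of $A^\circ$, and $(b)$ follows from $(a)$ and Theorem \ref{W}. In case $(c)$, $A^\circ$ has pure point spectrum, and $\sigma(A)\cap[0,\infty)$ is countable by Lemma \ref{ess}.
\end{proof}

\begin{remark}
There is no analogue of $(a)$ in $(0,\infty)$. With infinite deficiency indices, suitable extensions have singular continuous spectrum in the spectral gap (see \cite{Br}).
\end{remark}

\section{The Limiting Absorption Principle and the scattering matrix}
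\subsection{The exceptional set}
Put
$$
e(A):=\big(\sigma_p(A)\cup\sigma_{ess}(A^\circ)\big)\cap\RE_- .
$$
A point $\lambda<0$ lies in $e(A)$ exactly when there is a localized sequence at $\lambda$. Indeed, eigenfunctions are supported in $\widehat K$ by Corollary \ref{AC}$(a)$. Conversely, a localized sequence has a subsequence converging weakly either to an eigenfunction or to zero. Lemma \ref{ess} accounts for the weakly null sequences.

\begin{theorem}\label{LAP}
Let $A\in\Ext(\v,K)$ and $\lambda<0$. The following are equivalent.
\begin{itemize}
\item[$(a)$] $\lambda\notin e(A)$.
\item[$(b)$] For some open interval $I\ni\lambda$, the map $z\mapsto\wL_z\in\B(\h,\h^*)$ extends norm-continuously to $\CO_\pm\cup I$.
\item[$(c)$] For some open interval $I\ni\lambda$, the map $z\mapsto R^A_z\in\B(L^2_\varphi,L^2_{\varphi^{-1}})$ extends norm-continuously to $\CO_\pm\cup I$.
\end{itemize}
In particular, $e(A)$ is closed in $\RE_-$.
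\end{theorem}
\begin{proof}
$(a)\Rightarrow(b)$. We first show that $1_{B_r}R^A_z1_{B_r}$ is bounded for non-real $z$ near $\lambda$. By taking adjoints, it is enough to consider $\CO_+$. Suppose the bound fails. Then there are $z_j\to\lambda$ with $\e_j:=\im z_j>0$, and $f_j\to0$ in $L^2(B_r)$, such that $u_j:=R^A_{z_j}f_j$ satisfies $\|u_j\|_{L^2(B_r)}=1$.

By Lemma \ref{reg}, $\zeta u_j$ is bounded in $H^2$. So, along a subsequence, $h_j:=\chi f_j-Cu_j$ converges in $L^2(B_r)$ to some $h$. By \eqref{glue}, $\chi u_j=R^\v_{z_j}h_j\to R^{\v,+}_\lambda h$ in $H^2_{loc}$. Furthermore,
$$
|\im\langle h_j,R^\v_{z_j}h_j\rangle|=\e_j\|\chi u_j\|^2\le\e_j\|u_j\|^2=|\im\langle f_j,u_j\rangle|\to0 .
$$
The form $i(R^{\v,+}_\lambda-R^{\v,-}_\lambda)$ is nonnegative and vanishes at $h$, so $R^{\v,+}_\lambda h=R^{\v,-}_\lambda h$. By Corollary \ref{Rel}, this function vanishes off some ball $B_\rho\supset B_r$.

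Let $\theta\in C^\infty_c$ equal $1$ near $\overline{B_\rho}$. Then $\theta u_j$ is bounded in $L^2$, $\|\theta u_j\|\ge1$, and
$$
(-A+\lambda)\theta u_j=(\lambda-z_j)\theta u_j+f_j-[\Delta,\theta]u_j\to0 .
$$
After normalization this is a localized sequence at $\lambda$, which contradicts $(a)$.

By \eqref{Tloc}, $T_z$ is now bounded near $\lambda$. By \eqref{L2}, so is $\wL_z$. Then \eqref{L1} and Lemma \ref{Q} show that $\wL_z$ is uniformly continuous near $\lambda$ in each half-plane.

$(b)\Rightarrow(c)$. This follows from \eqref{Krein}, since $\tau R^\v_z\in\B(L^2_\varphi,\h)$ is continuous up to $\RE_-$.

$(c)\Rightarrow(a)$. Let $u\in\dom A$ be supported in a ball $B_\rho\supset K$. Then $Au$ is supported there too. From $u=R^A_z(-A+z)u$ we get $\|u\|\le c_\rho\|(-A+z)u\|$ for non-real $z$ near $\lambda$. Letting $z\to\lambda$ excludes localized sequences.
\end{proof}

\subsection{A representation formula for the scattering matrix}
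Let $G_z:=R_z\tau^*$. Following \cite[Theorem 5.3]{MP2}, define
\be\label{block}
\mathsf\Lambda_z:=\begin{bmatrix}\Lambda^\v_z+\Lambda^\v_zG_z\wL_zG_{\bar z}^*\Lambda^\v_z&\Lambda^\v_zG_z\wL_z\\ \wL_zG_{\bar z}^*\Lambda^\v_z&\wL_z\end{bmatrix}.
\ee
Here $G_{\bar z}^*\Lambda^\v_z=\tau R^\v_z\v$ and $\Lambda^\v_zG_z=(\tau R^\v_{\bar z}\v)^*$. So $\mathsf\Lambda_z$ is bounded from $H^2_{\varphi^{-1}}\oplus\h$ to its dual. Let $\mathsf L_\lambda$ be the adjoint of $g\mapsto L_\lambda^*g\oplus\tau L_\lambda^*g$. With $u^\xi_\lambda(x):=e^{i|\lambda|^{1/2}\xi\cdot x}$, it reads
$$
\mathsf L_\lambda(f\oplus\phi)(\xi)=2^{-1/2}|\lambda|^{(n-2)/4}\Big(\widehat f(|\lambda|^{1/2}\xi)+(2\pi)^{-n/2}\langle\tau u^\xi_\lambda,\phi\rangle_{\h,\h^*}\Big).
$$

\begin{theorem}\label{S}
For every $A\in\Ext(\v,K)$ and almost every $\lambda<0$,
\be\label{Sae}
\Sc_\lambda=1-2\pi i\lim_{\e\searrow0}\mathsf L_\lambda\mathsf\Lambda_{\lambda+i\e}\mathsf L_\lambda^*,
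\ee
with the limit in operator norm. On $\RE_-\backslash e(A)$, the norm limit $\mathsf\Lambda^+_\lambda$ itself exists, and
\be\label{Sev}
\Sc_\lambda=1-2\pi i\,\mathsf L_\lambda\mathsf\Lambda^+_\lambda\mathsf L_\lambda^*
\ee
is a norm-continuous, unitary-valued version of the scattering matrix there.
\end{theorem}
\begin{proof}
\emph{Step 1: the limit.} If $G$ is Hilbert--Schmidt, then $GR^A_{\lambda+i\e}G^*$ converges in norm for a.e.\ $\lambda$ (\cite[Section 6.1]{Ya}). By Lemma \ref{trace} this applies to $G=\zeta E_A(I)$, with $I$ a bounded open interval. The part of the resolvent coming from $\RE\backslash I$ is analytic across $I$. Hence
$$
\mathcal R_\lambda:=\lim_{\e\searrow0}\zeta R^A_{\lambda+i\e}\zeta
$$
exists in norm for a.e.\ $\lambda$. Fix such a $\lambda<0$ and let $z=\lambda+i\e$. Then
\be\label{half}
\e\|\zeta R^A_z\|^2=\e\|R^A_z\zeta\|^2\le\|\zeta R^A_z\zeta\|=O(1).
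\ee

By \eqref{block} and \eqref{Psi},
$$
\mathsf L_\lambda\mathsf\Lambda_z\mathsf L_\lambda^*=L_\lambda\Lambda^\v_zL_\lambda^*+(\eta\Psi_{\bar z})^*T_z\,\eta\Psi_z ,\qquad
(-\Dv+z)\eta\Psi_z=C\Psi_z+i\e\eta L_\lambda^* ,
$$
and the second identity also holds with $\bar z$ and $-i\e$. Insert these into \eqref{Tloc}. By \eqref{half} and $\|R^A_z\|\le1/\e$, all terms containing $\e\eta L_\lambda^*$ are $O(\e^{1/2})$. So $(\eta\Psi_{\bar z})^*T_z\eta\Psi_z$ converges in norm to $(C\Psi^-_\lambda)^*(\mathcal R_\lambda C-\eta)\Psi^+_\lambda$.

Since $C\Psi^-_\lambda=(-\Dv+\lambda)\eta\Psi^-_\lambda$ and $(-\Dv+\lambda)\Psi^+_\lambda=0$, we have $(C\Psi^-_\lambda)^*\Psi^+_\lambda=0$. The limit therefore equals
$$
t_\lambda:=(C\Psi^-_\lambda)^*(\zeta\chi+\mathcal R_\lambda C)\Psi^+_\lambda .
$$
By Theorem \ref{AH}$(b)$, \eqref{Sae} reduces to the identity $\Sc_\lambda-\Sc^\v_\lambda=-2\pi i\,t_\lambda$ for a.e.\ $\lambda$.

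\emph{Step 2: identification.} The sets
$$Z_m:=\{\lambda\in[-m,-1/m]:\sup_{0<\e<1}\|\zeta R^A_{\lambda+i\e}\zeta\|\le m\}$$
exhaust $\RE_-$ up to a null set. Let $g,g'$ be bounded and vanish off $Z_m$, and put $u:=W^\v_-F^*g$ and $u':=W^\v_+F^*g'$. By \eqref{glue},
\be\label{der}
\frac d{dt}\,e^{itA}\chi e^{-it\Dv}u=ie^{itA}Ce^{-it\Dv}u ,
\ee
and likewise for $u'$. Taking the Abel limit and using Theorem \ref{AH}$(b)$,
$$
\widetilde W_-u=\chi u-\lim_{\e\searrow0}\,i\int_{-\infty}^0e^{\e t}e^{itA}Ce^{-it\Dv}u\,dt=\chi u+\lim_{\e\searrow0}\int R^A_{\lambda+i\e}C\Psi^+_\lambda g_\lambda\,d\lambda .
$$
Multiply by $\zeta$, use dominated convergence on $Z_m$, and replace $g_\lambda$ by $e^{-it\lambda}g_\lambda$. This gives the first of the two formulae
\begin{align*}
\zeta\widetilde W_-e^{-it\Dv}u&=\int e^{-it\lambda}(\zeta\chi+\mathcal R_\lambda C)\Psi^+_\lambda g_\lambda\,d\lambda,\\
Ce^{-it\Dv}u'&=\int e^{-it\lambda}C\Psi^-_\lambda g'_\lambda\,d\lambda ;
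\end{align*}
the second is Theorem \ref{AH}$(b)$. Recall that $W_\pm=\widetilde W_\pm W^\v_\pm$ and that $\widetilde W_-$ is isometric on $\H_{ac}(\Dv)$. By \eqref{der}, intertwining and Plancherel's theorem,
\begin{align*}
\int\langle g'_\lambda,(\Sc_\lambda-\Sc^\v_\lambda)g_\lambda\rangle\,d\lambda&=\langle(\widetilde W_+-\widetilde W_-)u',\widetilde W_-u\rangle\\
&=-i\int_\RE\langle Ce^{-it\Dv}u',\zeta\widetilde W_-e^{-it\Dv}u\rangle\,dt=-2\pi i\int\langle g'_\lambda,t_\lambda g_\lambda\rangle\,d\lambda .
\end{align*}
Since $m$, $g$ and $g'$ are arbitrary, \eqref{Sae} follows.

\emph{Step 3: regular energies.} On $Z:=\RE_-\backslash e(A)$, Theorems \ref{AH} and \ref{LAP} give the existence and norm continuity of $\mathsf\Lambda^+_\lambda$, and hence \eqref{Sev}. The operator $A^\circ$ has no absolutely continuous spectrum in $Z$. So \eqref{dec} gives $E_A(Z)\ran W_+=E_A(Z)\ran W_-$. Thus $\Sc_\lambda$ is unitary almost everywhere in $Z$, and everywhere in $Z$ by continuity.
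\end{proof}

\section{Applications and optimality}
\subsection{Dirichlet, Neumann and semi-transparent conditions}
\begin{corollary}\label{cpt}
Let $A\in\Ext(\v,K)$ and suppose that $R^A_i-R^\v_i$ is compact. Then $(A,\Delta)$ is asymptotically complete. The negative eigenvalues of $A$ have finite multiplicity and no finite accumulation point. LAP and \eqref{Sev} hold at every $\lambda\in\RE_-\backslash\sigma_p(A)$.
\end{corollary}
\begin{proof}
The operator $1_{B_\rho}R^A_i$ is compact for every $\rho$, so there is no weakly null localized sequence. By Lemma \ref{ess}, $\sigma_{ess}(A^\circ)=\varnothing$. Eigenfunctions of $A$ with negative eigenvalue are supported in $\widehat K$, so they are eigenfunctions of $A^\circ$. Now apply Corollary \ref{AC} and Theorems \ref{LAP} and \ref{S}.
\end{proof}

Let $n=3$, and let $K=\Gamma$ be the boundary of a bounded Lipschitz domain, with traces $\gamma_0,\gamma_1$. For any Kato--Rellich potential, the four operators of \cite[Section 6]{MP2} are defined by \eqref{Krein} with the following data:
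$$
\begin{array}{l|c|c|c}
\text{condition}&\tau&\h&\wL_z\\ \hline
\delta&\gamma_0&H^{s}(\Gamma)&(1-\alpha S^\v_z)^{-1}\alpha\\
\text{Dirichlet}&\gamma_0&H^{1/2}(\Gamma)&-(S^\v_z)^{-1}\\
\text{Neumann}&\gamma_1&H^{-1/2}(\Gamma)&-(D^\v_z)^{-1}\\
\delta'&\gamma_1&H^{-1/2}(\Gamma)&(\beta-D^\v_z)^{-1}
\end{array}
$$
Here $0<s<1/2$, the strengths $\alpha,\beta\in\B(H^s(\Gamma),H^{-s}(\Gamma))$ are symmetric, and $S^\v_z$, $D^\v_z$ are the boundary layer operators of $\Dv$. In each case $\tau:H^2\to\h$ is compact with dense range, so Corollary \ref{cpt} applies.

Thus LAP, asymptotic completeness and the formula for the scattering matrix hold in all four models under \eqref{V}. This includes the conjectured decay $|x|^{-1-\varepsilon}$, and also $|x|^{-1}(\log|x|)^{-1-\varepsilon}$.

\subsection{Exterior domains}
\begin{corollary}
Let $\Omega$ be a connected open set with bounded complement. Every self-adjoint extension $A_\Omega$ of $\Dv|C^\infty_c(\Omega)$ in $L^2(\Omega)$ has purely absolutely continuous spectrum in $\RE_-$.
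\end{corollary}
\begin{proof}
Take $K=\RE^n\backslash\Omega$ and $A=0\oplus A_\Omega$ in $L^2(K)\oplus L^2(\Omega)$. Then $\ran E_A(\RE_-)\subseteq L^2(\Omega)$, so $\H_K(A)=\{0\}$. Apply Corollary \ref{AC}$(a)$.
\end{proof}

\subsection{Failure of completeness}
Constructions of extensions with prescribed spectrum in a gap are known (see \cite{ABN}). The following one places a second copy of the Laplacian on $K$.

\begin{theorem}\label{counter}
If $\dim H^{-2}_K<\infty$, then $(A,\Delta)$ is asymptotically complete for every $A\in\Ext(\v,K)$. If $\dim H^{-2}_K=\infty$, there is an $A\in\Ext(\v,K)$, bounded from above, such that $(A,\Delta)$ is not complete and $e(A)=\RE_-$. If in addition $\widehat K$ has measure zero, then $\Sc_\lambda$ is non-unitary for a.e.\ $\lambda<0$.
\end{theorem}
\begin{proof}
In the first case $T_z$ has finite rank, and Corollary \ref{cpt} applies.

In the second case, fix $\mu>\sup\sigma(\Dv)$. The subspace $\mathsf N:=R^\v_\mu H^{-2}_K$ of $L^2$ is closed and infinite-dimensional. Its elements solve $\Dv u=\mu u$ in $K^c$. By Lemma \ref{reg}, $C|\mathsf N$ is compact. Since $\chi u=-R^\v_\mu Cu$ on $\mathsf N$, the operators $\chi|\mathsf N$ and $R^\v_\mu|\mathsf N=(R^\v_\mu\chi+R^\v_\mu\eta)|\mathsf N$ are compact as well. So there is an orthonormal sequence $e_j\in\mathsf N$ with $\sum_j\|R^\v_\mu e_j\|<\infty$. Let $J$ be an isometry of $L^2$ onto its closed span. Then $R^\v_\mu J$ is trace class.

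The operator $X:=R^\v_\mu+JR_\mu J^*$ is positive and injective. Hence $A:=\mu-X^{-1}$ is self-adjoint and bounded from above. For $u\in C^\infty_c(K^c)$ we have $(-\Dv+\mu)u\perp\mathsf N$, so $X(-\Dv+\mu)u=u$. Thus $A\in\Ext(\v,K)$.

Now $R^A_\mu J-JR_\mu=R^\v_\mu J$. By Lemma \ref{P}, the isometry $V:=W_+(A,\Delta;J)$ exists. Since $\chi J$ is compact, \eqref{chi} gives $\ran V\perp\ran W_+$, so completeness fails. By \eqref{dec}, $A^\circ$ has a part unitarily equivalent to $\Delta$. Hence $e(A)=\RE_-$.

Finally, let $\widehat K$ have measure zero, and suppose $\Sc_\lambda$ is unitary on a Borel set $Z\subseteq\RE_-$. Then $E_A(Z)\ran W_+=E_A(Z)\ran W_-$. By Theorem \ref{span}, both equal $\ran E_A(Z)$. Therefore $VE_\Delta(Z)=E_A(Z)V=0$, and $Z$ is a null set.
\end{proof}

\begin{remark}
In $\RE^3$, point masses belong to $H^{-2}$. Every infinite compact set $K$ contains a countably infinite compact subset $K'$. Then $\widehat{K'}=K'$ is a null set and $\Ext(\v,K')\subseteq\Ext(\v,K)$. So every Lipschitz surface carries a self-adjoint condition with purely absolutely continuous negative spectrum, no LAP at any negative energy, and an almost everywhere non-unitary scattering matrix. In particular, the compactness hypothesis of \cite{MP2} cannot simply be removed from the completeness statement, and Theorem \ref{span} cannot be deduced from the LAP of Theorem \ref{LAP}.
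\end{remark}

\subsection{Optimality of the decay}
The last result uses the classical non-existence argument for wave operators (compare \cite{Gl}).

\begin{theorem}\label{decay}
Let $w:[0,\infty)\to(0,\infty)$ be nonincreasing and not integrable, and let $\v(x)=w(|x|)$. Then $W_\pm(A,\Delta)$ do not exist, for any compact $K$ and any $A\in\Ext(\v,K)$.
\end{theorem}
\begin{proof}
We treat $t\to+\infty$; the other case is the same. Let $\|u\|=1$, $\widehat u\in C^\infty_c(\RE^n\backslash\{0\})$ and $u_t:=e^{-it\Delta}u$. By non-stationary phase, there are $0<a<b$ such that the $H^1$ norm of $u_t$ outside $\{at<|x|<bt\}$ is $O(t^{-2})$.

Suppose $e^{itA}u_t\to y$. Then $\|e^{-itA}y-u_t\|\to0$, and
$$
\im\frac d{dt}\langle y,e^{itA}\chi u_t\rangle=\operatorname{Re}\langle e^{-itA}y,(\chi\v+C)u_t\rangle\ge w(bt)-o(1)\,w(at)-O(t^{-2}).
$$
Since $\int_0^Tw(at)\,dt\le\frac ba\int_0^Tw(bt)\,dt$ and the latter integral diverges, the integral of the right-hand side tends to $+\infty$. This contradicts the boundedness of $\langle y,e^{itA}\chi u_t\rangle$.
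\end{proof}

\end{document}
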